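\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Quiddities and walks]
{Quiddities of 3-periodic dissections\\ and walks in the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Conley and Ovsienko
enumerating the quiddities of 3-periodic polygon dissections,
or equivalently, the positive solutions of the Conway-Coxeter equation.
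Each solution is read as a closed walk in a Cayley graph of
$\mathrm{PSL}(2,\mathbb{Z})$ which is a tree of triangles.
Cutting the walk at its steps along the initial triangle
gives both functional equations at once.
It also proves Ovsienko's theorem that the solutions are the quiddities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the sequences of positive integers
$(a_1,\ldots,a_N)$ which satisfy the \textit{Conway-Coxeter equation}
\begin{equation} \label{CC}
\begin{pmatrix} a_1 & -1 \\ 1 & \phantom{-}0 \end{pmatrix}
\begin{pmatrix} a_2 & -1 \\ 1 & \phantom{-}0 \end{pmatrix}
\cdots
\begin{pmatrix} a_N & -1 \\ 1 & \phantom{-}0 \end{pmatrix}
= \pm \Id.
\end{equation}
Conley and Ovsienko \cite{CO} counted these \textit{positive solutions}
according to their length $N$ and their \textit{total sum} $T := a_1+\cdots+a_N$.
Our purpose is to give a simpler proof of their result.

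\subsection{Dissections and their quiddities}
Take a convex $N$-gon with vertices labelled $1,\ldots,N$ counterclockwise.
A \textit{dissection} is a set of non-crossing diagonals, its \textit{chords.}
They cut the polygon into \textit{cells.}

\begin{defn}
\begin{itemize}
\item
A dissection is \textit{3-periodic} if each cell has a number of sides divisible by~$3$.
\smallbreak \item
The \textit{quiddity} of a dissection is the sequence $(a_1,\ldots,a_N)$
in which $a_i$ counts the cells at vertex~$i$.
We do not identify a sequence with its rotations.
\end{itemize}
\end{defn}

Quiddities of triangulations were introduced by Conway and Coxeter \cite{CoCo}
to classify frieze patterns.
The following extension of their work will come out of our argument along the way.

\begin{thm}[Ovsienko \cite{Ovs}] \label{OvsThm}
A sequence of positive integers satisfies \eqref{CC} if and only if
it is the quiddity of a 3-periodic dissection.
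\end{thm}

\subsection{The method}
Different 3-periodic dissections may share a quiddity,
and this is the obstacle to enumeration.
In Sections~6 and~7 of \cite{CO} it is overcome by means of a normal form.
A quiddity-preserving surgery on dissections is introduced,
a descending induction shows that suitable surgeries lead to a ``maximally open'' dissection,
a second induction using two further operations shows that this dissection is
determined by the quiddity, and finally the maximally open dissections are counted.
The survey \cite{CO2} and the refinements in \cite{Mab} rest on the same argument,
and we know of no other proof in the literature.

We will not need to compare dissections with one another.
We rewrite the sequence $(a_1,\ldots,a_N)$ itself as a word in two letters,
and show that the words of the solutions factor in exactly one way
(Proposition~\ref{Factor}).
The only input is that a non-empty product of the matrices
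$\big(\begin{smallmatrix} 1&1\\ 0&1 \end{smallmatrix}\big)$ and
$\big(\begin{smallmatrix} 1&0\\ 1&1 \end{smallmatrix}\big)$
is never diagonal.
The same words were studied, for an unrelated purpose, by Alkauskas \cite{Alk};
see Section~\ref{History}.

\subsection{Organization}
Section~\ref{GFSec} states the two main theorems,
a functional equation and a formula for the coefficients, and discusses earlier work.
Section~\ref{LBSec} deduces the second from the first by Lagrange-B\"urmann inversion,
the only outside result on which their proofs depend.
Section~\ref{WalkSec} establishes the factorization,
and Section~\ref{CountSec} reads off Theorem~\ref{OvsThm} and the functional equation.
The asymptotic estimates and the application to toric surfaces given in \cite{CO}
are not revisited.

\section{The generating functions} \label{GFSec}

\subsection{The main theorems}
As in \cite{CO}, put $N = n+2$.

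\begin{defn}
For $n \ge 1$, write $Q_{n,m}$ for the number of distinct quiddities
among the 3-periodic dissections of the $(n+2)$-gon into $m$ cells, and set
\begin{equation*}
   Q(z,w) := 1 + \sum_{n,m \ge 1} Q_{n,m} z^n w^m.
\end{equation*}
Write $P(z,w) = \sum P_{n,m} z^n w^m$ for the formal power series satisfying
\begin{equation} \label{PEq}
   P = 1 + \sum_{d \ge 1} w z^{3d-2} P^{2d} = 1 + \frac{wzP^2}{1 - z^3P^2}\,.
\end{equation}
It exists and is unique, by recursion on the degree in~$z$.
\end{defn}

A dissection with $m$ cells has $m-1$ chords, of which $a_i - 1$ end at vertex~$i$.
Hence
\begin{equation} \label{Chords}
   \sum_{i=1}^N (a_i - 1) = 2(m-1), \qquad \text{that is,} \qquad T = n + 2m.
\end{equation}
By Theorem~\ref{OvsThm}, $Q_{n,m}$ is therefore also the number of positive solutions
of \eqref{CC} of length $n+2$ and total sum $n+2m$.

\begin{thm}[\cite{CO}, Theorem~2.6] \label{MainThm}
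The series $Q(z,w)$ is given by
\begin{equation} \label{QEq}
   Q = 1 + \sum_{d \ge 1} w z^{3d-2} P^{3d-1} = 1 + \frac{wzP^2}{1 - z^3P^3}\,.
\end{equation}
\end{thm}

\begin{thm}[\cite{CO}, Theorem~2.7] \label{CoeffThm}
Let $n \ge 1$. For each integer $k$ with $0 \le k < n/3$,
\begin{align}
   & P_{n,n-3k} = \frac{1}{n-k+1} \binom{n-2k-1}{k} \binom{2n-4k}{n-3k},
   \label{PCoeff} \\[6pt]
   & Q_{n,n-3k} = \sum_{s=0}^k \frac{3(k-s)+2}{n-s+1}
   \binom{n-3k+s-2}{s} \binom{2n-3k-s-1}{n-3k-1},
   \label{QCoeff}
\end{align}
where $\binom{-1}{0} = 1$.
For all other values of $m$, both $P_{n,m}$ and $Q_{n,m}$ vanish.
\end{thm}

The univariate statements, Theorems~2.1 and~2.2 of \cite{CO},
are obtained by putting $w=1$ and summing over~$k$, respectively.

\subsection{Historical remarks} \label{History}
The closest antecedent of our argument is the paper of Alkauskas \cite{Alk}.
It predates \cite{CO} and counts the words equal to the identity in
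$\langle U, S \mid U^3, S^2 \rangle$.
His first proof treats the words containing no $SS$.
He sorts them into seven classes and three subclasses, derives recurrences,
and after a simplification by computer arrives at series
$\mathsf{W}$ and $\mathsf{A}$ with
\begin{equation*}
   \mathsf{W} = x^3 (1+\mathsf{W})^2 (\mathsf{W} + y^2), \qquad
   \mathsf{A} = \mathsf{W} +
   \frac{x^3 \mathsf{W}^2 (1+\mathsf{W})^2}{1 - x^3 (1+\mathsf{W})^3}\,.
\end{equation*}
Under $x = z$, $y^2 = w/z^2$, $\mathsf{W} = P-1$, and $\mathsf{A} = Q-1$,
these are equivalent to \eqref{PEq} and~\eqref{QEq}.
Thus, as statements about words, the functional equations are already in \cite{Alk},
although dissections and \eqref{CC} do not appear there.
His second proof, which he credits to a referee,
uses a pushdown automaton and allows $SS$.

Decomposing a walk on a free product according to its visits to one factor
is a standard technique; see Woess \cite{Woe} and Bell, Liu, and Mishna \cite{BLM}.
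Lemma~\ref{Bridge} expresses the classical isomorphism
$\PSL(2,\Z) \cong \Z_2 * \Z_3$, and we prove it by the usual positivity argument
(compare \cite{Alp}).
Morier-Genoud and Ovsienko \cite{MGO} describe the solutions of \eqref{CC}
by walks of another kind, on the Farey tessellation.
The decomposition of a dissection along its base cell is classical,
and is used in \cite{CO} too.

What we contribute is the translation of the enumeration of quiddities into this setting,
together with the observation that a single factorization then yields
\eqref{PEq}, \eqref{QEq}, and Theorem~\ref{OvsThm},
with no system of equations to solve.

\section{Extracting the coefficients} \label{LBSec}

We use Lagrange-B\"urmann inversion in the following form (\cite{Sta}, Section~5.4).
Let $\phi(u)$ and $\psi(u)$ be formal power series over a field of characteristic zero,
with $\phi(0) \ne 0$, and let $y(t)$ be the series without constant term
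satisfying $y = t\,\phi(y)$. Then
\begin{equation} \label{LB}
   j\, [t^j]\, \psi(y) = [u^{j-1}]\, \psi'(u)\, \phi(u)^j \qquad (j \ge 1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{CoeffThm}, given Theorem~\ref{MainThm}]
Put $t := wz$ and $x := z^3$, so that $t^m x^k = z^{m+3k} w^m$.
With $y := P-1$, equations \eqref{PEq} and \eqref{QEq} read
\begin{equation*}
   y = t\, \phi(y), \quad \text{where} \quad
   \phi(u) := \frac{(1+u)^2}{1 - x(1+u)^2},
   \qquad\quad
   Q - 1 = \sum_{i \ge 0} t x^i P^{3i+2}.
\end{equation*}
So $P-1$ and $Q-1$ are power series in $t$ and $x$ divisible by~$t$,
which is the vanishing statement.

Apply \eqref{LB} over $\Q((x))$ with $\psi(u) = (1+u)^e$, where $e \ge 1$.
Since $[x^s]\, \phi^j = \binom{j+s-1}{s} (1+u)^{2j+2s}$, for $j \ge 1$ we get
\begin{align*}
   [t^j x^s]\, P^e
   &= \frac{e}{j} \binom{j+s-1}{s} \binom{2j+2s+e-1}{j-1} \\[4pt]
   &= \frac{e}{j+2s+e} \binom{j+s-1}{s} \binom{2j+2s+e-1}{j}.
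\end{align*}
The last expression is also correct for $j=0$, where it is $1$ if $s=0$ and $0$ otherwise.
The case $(e,j,s) = (1,\, n-3k,\, k)$ is \eqref{PCoeff}, and substitution into
\begin{equation*}
   Q_{n,n-3k} = \sum_{s=0}^k\, [t^{n-3k-1} x^s]\, P^{3(k-s)+2}
\end{equation*}
gives \eqref{QCoeff}.
\end{proof}

\section{Walks in the modular group} \label{WalkSec}

\subsection{Words}
Call a word in the letters $U$ and $S$ \textit{admissible}
if it begins and ends with $U$ and does not contain $SS$.
To a non-empty sequence $a = (a_1,\ldots,a_N)$ of positive integers, attach the word
\begin{equation*}
   W(a) := (US)^{a_1-1}U \;\, (US)^{a_2-1}U \; \cdots \; (US)^{a_N-1}U.
\end{equation*}
This is a bijection from sequences to admissible words:
to invert it, cut the word between every two adjacent $U$'s.

Each word has a \textit{value} in $\PSL(2,\Z)$, obtained by setting
\begin{equation*}
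   U = \pm \begin{pmatrix} 1 & -1 \\ 1 & \phantom{-}0 \end{pmatrix}, \qquad
   S = \pm \begin{pmatrix} 0 & -1 \\ 1 & \phantom{-}0 \end{pmatrix}.
\end{equation*}
These elements have orders $3$ and $2$, respectively, and
\begin{equation} \label{RL}
   US = \pm \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \quad
   U^2S = \pm \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}, \quad
   (US)^{c-1}U = \pm \begin{pmatrix} c & -1 \\ 1 & \phantom{-}0 \end{pmatrix}.
\end{equation}

\begin{defn}
A \textit{loop} is an admissible word of value~$1$.
\end{defn}

By the last formula in \eqref{RL},
$a$ is a positive solution of \eqref{CC} exactly when $W(a)$ is a loop.

\subsection{The tree of triangles}
Form the Cayley graph in which each $g \in \PSL(2,\Z)$ is joined to $gU$ and to $gS$.
Every vertex $g$ lies on one \textit{triangle} $\{g, gU, gU^2\}$
and on one \textit{link} $\{g, gS\}$; see Figure~\ref{Cayley}.
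Given a starting vertex, a word describes a walk,
each letter acting by multiplication on the right.

\begin{figure}[htb]
\begin{tikzpicture}[>=stealth, scale=0.75]
\foreach \ang in {90,210,330} {
  \begin{scope}[rotate=\ang]
    \draw[->, shorten >=2pt] (0:0.8) -- (120:0.8);
    \draw[very thick] (0.8,0) -- (1.7,0);
    \draw[->, shorten >=2pt] (1.7,0) -- (2.6,-0.52);
    \draw[->, shorten >=2pt] (2.6,-0.52) -- (2.6,0.52);
    \draw[->, shorten >=2pt] (2.6,0.52) -- (1.7,0);
    \draw[very thick] (2.6,0.52) -- (2.85,0.95);
    \draw[very thick] (2.6,-0.52) -- (2.85,-0.95);
    \fill (0.8,0) circle (2pt);
    \fill (1.7,0) circle (2pt);
    \fill (2.6,0.52) circle (2pt);
    \fill (2.6,-0.52) circle (2pt);
  \end{scope}
}
\node at (0,0) {$\Delta$};
\end{tikzpicture}
\caption{The graph near $\Delta = \{1,U,U^2\}$.
Arrows are $U$-steps and thick lines are links.}
\label{Cayley}
\end{figure}

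\begin{lem} \label{Bridge}
Deleting the link at $g$ disconnects $gS$ from the triangle of~$g$.
\end{lem}

\begin{proof}
Otherwise some cycle contains a link.
Distinct links are disjoint, so from each of its links to the next,
the cycle passes between two different vertices of one triangle.
Going once around it gives a relation
$U^{e_1}S \cdots U^{e_r}S = 1$ with $r \ge 1$ and all $e_i \in \{1,2\}$.
By \eqref{RL}, the left side is, up to sign, a non-empty product of the matrices
$\big(\begin{smallmatrix} 1&1\\ 0&1 \end{smallmatrix}\big)$ and
$\big(\begin{smallmatrix} 1&0\\ 1&1 \end{smallmatrix}\big)$.
Such a product has a positive off-diagonal entry, a contradiction.
\end{proof}

\subsection{Factoring loops}

\begin{defn}
\begin{itemize}
\item
A loop is \textit{open} if its walk never uses the link at its starting vertex.
The choice of starting vertex is immaterial,
as left multiplications are automorphisms of the labelled graph.
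\smallbreak \item
A \textit{detour} is either the empty word or a word $SW'S$ with $W'$ an open loop.
Every detour has value~$1$.
\end{itemize}
\end{defn}

\begin{prop} \label{Factor}
The loops are precisely the words
\begin{equation} \label{Fact}
   U X_1 U X_2 \cdots U X_{3d-1} U,
\end{equation}
where $d \ge 1$ and the $X_j$ are detours.
Each loop has only one such expression,
and it is open if and only if $X_j$ is empty for all $j$ divisible by~$3$.
\end{prop}

\begin{proof}
Given a loop, start its walk at~$1$
and mark the steps which run along the triangle $\Delta = \{1, U, U^2\}$.
These include the first step, $1 \to U$, and the last, $U^2 \to 1$.

Suppose a marked step ends at $g$ and is followed by an unmarked one.
The latter crosses the link at~$g$.
By Lemma~\ref{Bridge}, the walk must cross this link again in order to return to~$\Delta$,
and the next crossing goes from $gS$ to~$g$.
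From the one crossing through the other it reads $SW'S$,
where $W'$ leads from $gS$ to $gS$ without using the link.
As our word contains no $SS$, the word $W'$ is non-empty and admissible,
hence an open loop.
For the same reason the step after $SW'S$ is a $U$, and so it is marked.
Thus successive marked steps are separated by detours.
It follows that the $j$th marked step ends at $U^j$,
so the number of marked steps is a multiple of~$3$.
This gives \eqref{Fact}.

Conversely, any word \eqref{Fact} is admissible and has value $U^{3d} = 1$.
Its walk from~$1$ begins $X_j$ at the vertex $U^j$.
If $X_j = SW'S$, the walk crosses the link at $U^j$.
Since $W'$ is open, Lemma~\ref{Bridge} keeps it away from $\Delta$
until the last letter of~$X_j$.
So the $3d$ displayed $U$'s are exactly the marked steps, which proves uniqueness.
Moreover, the link at~$1$ is used exactly when some $X_j$ with $U^j = 1$ is non-empty.
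\end{proof}

\section{From loops to quiddities} \label{CountSec}

\subsection{The word of a dissection}
For a dissection $\cD$ with quiddity $a$, put $W(\cD) := W(a)$.
Call the edge $(N,1)$ the \textit{base edge,} and the cell containing it the \textit{base cell.}
Number the sides of this cell $0, 1, \ldots, r-1$ counterclockwise, the base edge being side~$0$.
If side $j$ is a chord, let $\cD_j$ be the part of $\cD$ lying beyond it,
with that chord as its base edge.

\begin{lem} \label{Tour}
We have $W(\cD) = U Y_1 U Y_2 \cdots U Y_{r-1} U$,
where $Y_j = S\, W(\cD_j)\, S$ if side $j$ is a chord, and $Y_j$ is empty otherwise.
\end{lem}

\begin{proof}
Travel once counterclockwise around the polygon, just inside its boundary,
starting from the middle of the base edge.
Write $U$ for each corner of a cell passed and $S$ for each chord crossed.
Vertex $i$ has $a_i$ corners separated by chords, and so contributes $(US)^{a_i-1}U$.
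Hence the word written is $W(\cD)$.

The corners of the base cell account for $r$ of the $U$'s,
among them the first and last letters.
Between the $j$th of these corners and the next, nothing is written if side $j$ is an edge of the polygon.
If it is a chord, we cross it, make the same tour of $\cD_j$, and cross back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OvsThm}]
We must show that the words of the 3-periodic dissections are the loops.
If $\cD$ is 3-periodic, then by induction on the number of cells
each $W(\cD_j)$ has value~$1$.
By Lemma~\ref{Tour}, $W(\cD)$ has value $U^r = 1$.

Conversely, write a loop in the form \eqref{Fact}.
By induction on length, each non-empty $X_j$ equals $S\, W(\cD_j)\, S$
for some 3-periodic dissection $\cD_j$.
Attach each $\cD_j$ by its base edge to side $j$ of a $3d$-gon.
By Lemma~\ref{Tour}, the word of the resulting dissection is the given loop.
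\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Give a loop with $\alpha$ letters $U$ and $\beta$ letters $S$
the weight $z^{\alpha-\beta-2}\, w^{\beta/2+1}$.
For the word of a dissection of the $(n+2)$-gon into $m$ cells,
we have $\alpha - \beta = n+2$, and $\beta = 2(m-1)$ by \eqref{Chords},
so the weight is $z^n w^m$.
By Theorem~\ref{OvsThm}, $a \mapsto W(a)$ is a bijection from the
quiddities of 3-periodic dissections to the loops.
Hence $Q-1$ is the total weight of all loops.
Let $\tilde P - 1$ be the total weight of the open loops.

Counting letters shows that the weight of \eqref{Fact} is $w z^{3d-2}$
times the product of the weights of the open loops $W'_j$,
taken over the non-empty detours $X_j = S W'_j S$.
Thus each freely chosen detour contributes a factor $\tilde P$.
By Proposition~\ref{Factor}, all $3d-1$ detours are free in an arbitrary loop.
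In an open loop, the $2d$ detours with $3 \nmid j$ are free and the others are empty.
Therefore
\begin{equation*}
   Q = 1 + \sum_{d \ge 1} w z^{3d-2} \tilde P^{3d-1}, \qquad
   \tilde P = 1 + \sum_{d \ge 1} w z^{3d-2} \tilde P^{2d}.
\end{equation*}
The second equation is \eqref{PEq}, so $\tilde P = P$, and then the first is \eqref{QEq}.
\end{proof}

\begin{ex}
The quiddity $(1,2,1,2,1,2,1,2)$ belongs to two dissections of the octagon,
one with chords $(2,4)$ and $(6,8)$, the other with chords $(2,8)$ and $(4,6)$.
Through Lemma~\ref{Tour}, they bracket the same word in two ways:
\begin{equation*}
   U^2\, (S U^3 S)\, U^3\, (S U^3 S)\, U
   \qquad \text{and} \qquad
   U^2\, \big(S\, U^3\, (S U^3 S)\, U^3\, S\big)\, U.
\end{equation*}
Only the first is of the form \eqref{Fact}, because the loop $U^3 S U^3 S U^3$ is not open.
\end{ex}

\subsection{Maximally open dissections}
The proofs of the main theorems are complete.
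Although we did not use the normal form of \cite{CO}, it can now be recovered.
The \textit{base side} of a non-base cell is the side separating it from the base cell.
Number the sides of each such cell counterclockwise, starting with $0$ at the base side.
A 3-periodic dissection is \textit{maximally open} if in every non-base cell,
the sides numbered $3, 6, 9, \ldots$ are edges of the polygon
(this is the description in Corollary~6.5 of \cite{CO}).
It is \textit{base-open} if in addition this holds in the base cell.

\begin{cor}[\cite{CO}, Theorem~6.10]
Each positive solution of \eqref{CC} is the quiddity of
exactly one maximally open 3-periodic dissection.
\end{cor}

\begin{proof}
A maximally open dissection amounts to a $3d$-gon with base-open dissections
attached to some of the sides $1, \ldots, 3d-1$.
It is itself base-open exactly when nothing is attached to the sides $3, 6, \ldots$.
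By Lemma~\ref{Tour}, the map $\cD \mapsto W(\cD)$ carries this recursion
to that of Proposition~\ref{Factor}.
By induction on the length of the word,
it is a bijection from maximally open dissections to loops,
under which the base-open dissections correspond to the open loops.
\end{proof}

\begin{rem}
For any $p \ge 3$, one may replace $\PSL(2,\Z)$ by $\langle U, S \mid U^p, S^2 \rangle$
and the triangles of the Cayley graph by $p$-cycles.
Lemma~\ref{Bridge} then follows from the normal form theorem for free products,
and the subsequent proofs apply with $p$ in place of~$3$.
Thus the quiddities of the dissections in which each cell has a number of sides divisible by $p$
have generating function
\begin{equation*}
   1 + \frac{w z^{p-2} F^{p-1}}{1 - z^p F^p}\,,
   \qquad \text{where} \qquad
   F = 1 + \frac{w z^{p-2} F^{p-1}}{1 - z^p F^{p-1}}\,.
\end{equation*}
This does not settle the problem, posed in \cite{CO, CO2},
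of counting the quiddities of arbitrary dissections.
\end{rem}

\end{document}
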